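\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=30mm,left=23mm,right=23mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}
\title{\Large\textbf{SMALL UNION-CLOSED FAMILIES WITH A RARE SMALLEST SET}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellis, Ivan and Leader constructed union-closed families whose unique smallest set has $k$ elements, all of frequency $(1+o(1))\frac{\log_2 k}{2k}$. Their ground-set is exponentially large in $k$. We show that a ground-set of size $(2.2938\ldots+o(1))k$ is enough, and that this constant is best possible. We also find the least possible frequency, up to an absolute constant factor, for every $k$ and every size of ground-set.

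In addition, we show that if all elements of some nonempty member have frequency at most $\epsilon$, then the family has $(1/\epsilon)^{\Omega(1/\epsilon)}$ members. We give examples with at most $(1/\epsilon)^{(1/e+o(1))/\epsilon}$ members, and show that optimality of the constant $1/e$ would imply the Union-Closed Conjecture.
\end{abstract}

\section{Introduction}

A finite family $\F$ of finite sets is \emph{union-closed} if $A\cup B\in\F$ whenever $A,B\in\F$. The \emph{frequency} $\gamma_x=\gamma_x(\F)$ of a point $x$ is the probability that a uniformly random member of $\F$ contains $x$. Frankl's Union-Closed Conjecture asserts that a union-closed family with a nonempty member has a point of frequency at least $1/2$. The first constant lower bound is due to Gilmer \cite{gilmer}. It was soon raised to $(3-\sqrt5)/2$ \cite{ahs,cl,sawin}, and has since been pushed a little further (see for example \cite{jiang}). Earlier work is surveyed by Bruhn and Schaudt \cite{bs}.

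An obvious place to look for a frequent point is the smallest set of the family. This succeeds when that set has one or two elements, but an example of Sarvate and Renaud shows that it can fail for three (see \cite{bs}). Ellis, Ivan and Leader \cite{eil} showed that it can fail badly: there are union-closed families whose unique smallest set has $k$ elements, each of frequency $(1+o(1))\frac{\log k}{2k}$. By results of W\'ojcik \cite{wojcik} and Balla \cite{balla}, this frequency is asymptotically optimal. As recorded in \cite{balla}, W\'ojcik had also found families with a $k$-set, not required to be the smallest, whose frequencies are nearly optimal.

How large must such an example be? With $N$ points outside the smallest set, the family in \cite{eil} has at most $2^k+kN$ members, and each point of the smallest set is in at least $2^{k-1}$ of them. So $N$ must be exponential in $k$, and in terms of the size $n$ of the ground-set the frequency obtained is of order $\log\log n/\log n$. A recent construction of Wang \cite{wang}, made for a different purpose and based on an idea of Kahn, gives frequency $O(n^{-1/2})$ once the other members are padded with extra points. However, its frequency is of order $k^{-1/2}$ rather than $(\log k)/k$.

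We show that the optimal frequency already occurs on a ground-set of linear size, and we locate the threshold. For $1\le k\le n$, let $f(k,n)$ be the minimum of $\max_{x\in S}\gamma_x$ over all union-closed families $\F\subset\mathcal P([n])$ having a unique smallest set $S$, of size $k$. Put
$$\psi(z)=(1+z)\log(1+z)-z\log z .$$
This function increases from $\psi(0)=0$ to $\psi(1)=2$. Let $\zeta=0.2938\ldots$ be the solution of $\psi(\zeta)=1$.

\begin{theorem}\label{thm:main}
Let $k\to\infty$ and $n=n(k)\ge k$. Then
$$f(k,n)=(1+o(1))\frac{\log k}{2k}\qquad\text{if and only if}\qquad n\ge(2+\zeta-o(1))k.$$
For such $n$, this frequency is achieved by a family with $2^{(1+o(1))k}$ members. Every family achieving it, on any ground-set, has at least $2^{(1-o(1))k}$ members.
\end{theorem}

\noindent(Throughout, logarithms and entropies are binary.) Below the threshold we can still find the order of magnitude of $f(k,n)$, over the whole range.

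\begin{theorem}\label{thm:range}
Let $2\le k\le n$, and write $n=2k+d$. Then, with absolute implied constants,
$$f(k,n)=\begin{cases}
\Theta(|d|/k)&\text{if } d\le-\sqrt k,\\[1mm]
\Theta(1/\sqrt k)&\text{if } |d|\le\sqrt k,\\[1mm]
\Theta\left(\dfrac{\log k}{d\log(2k/d)}\right)&\text{if }\sqrt k\le d\le k,\\[4mm]
\Theta((\log k)/k)&\text{if } d\ge k.
\end{cases}$$
Moreover, $f(k,n)=(1+o(1))|d|/k$ if $d/\sqrt k\to-\infty$.
\end{theorem}

One may also prescribe the frequency and leave $k$ free. Consider the union-closed families with a unique smallest set that is nonempty and has all its frequencies at most $\epsilon$. Let $n(\epsilon)$ be the least size of the ground-set of such a family, and let $m(\epsilon)$ be the least number of members.

\begin{theorem}\label{thm:eps}
For all sufficiently small $\epsilon>0$,
$$1.12\le\frac{n(\epsilon)}{\frac1\epsilon\log\frac1\epsilon}\le1.15
\qquad\text{and}\qquad
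0.177\le\frac{\log m(\epsilon)}{\frac1\epsilon\log\frac1\epsilon}\le\frac1e+o(1).$$
\end{theorem}

The families in \cite{eil} give $1/2$ in place of $1/e$. Our lower bound on $m(\epsilon)$ does not use the fact that the set is smallest. It shows that, in a union-closed family of $m$ sets, \emph{every} nonempty member contains a point of frequency at least $(0.177-o(1))\frac{\log\log m}{\log m}$.

We have not determined the sharp constants in Theorem \ref{thm:eps}. We show at the end of the paper that sharpness of $1/e$ would imply the Union-Closed Conjecture.

\section{Proof of main result}

We write $\binom N{\le v}$ for $\sum_{j\le v}\binom Nj$, and $h$ for the binary entropy function. We use the standard bounds $\binom Nw\ge(N/w)^w$ and $\binom N{\le v}\le(eN/v)^v$, the latter for real $0<v\le N$.

All our examples come from the following lemma. Like the constructions in \cite{eil,wang}, it produces several large classes of sets such that there are few unions of sets from different classes. The new feature is that the classes are carried by heavily overlapping random sets, so that very few points are wasted.

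Given union-closed families $\G_1,\dots,\G_r$ and a nonempty $I\subset[r]$, let $\G_I$ consist of all unions $\bigcup_{i\in I}A_i$ with $A_i\in\G_i$. Put $R=\sum_{I\ne\emptyset}(|\G_I|+1)$.

\begin{lemma}\label{lem:build}
For each $0<\delta<1$ there is a $K$ with the following property. Let $r,M\ge2$, and let $\G_1,\dots,\G_r\subset\mathcal P(S)$ be union-closed families with $M$ members each. Let $X$ be an $N$-set disjoint from $S$, and let $w$ be an integer such that
$$K\log(rM)\le w\le N/3\qquad\text{and}\qquad\log R\le(1-\delta)\log\binom Nw.$$
Then there is a union-closed family $\F\subset\mathcal P(S\cup X)$ with $S\in\F$ such that
\begin{enumerate}
\item[(i)] every member other than $S$ contains at least $N-w$ points of $X$, and contains a member of some $\G_i$;
\item[(ii)] $\gamma_x(\F)\le\frac1{r-1}\sum_{i=1}^r\gamma_x(\G_i)+\frac4M$ for all $x\in S$;
\item[(iii)] $|\F|\le4rM\binom Nw$.
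\end{enumerate}
\end{lemma}

\begin{proof}
We choose $\eta>0$ small in terms of $\delta$, and then $K$ large in terms of both. Put
$$\Lambda=\log\binom Nw,\qquad N'=\lfloor(1-\eta)N\rfloor,\qquad V=\binom{N'}{\le w},$$
and note that $\Lambda\ge w\log(N/w)\ge w\ge K$. For $j<w$ we have $(N'-j)/(N-j)\ge1-2\eta$, so
$$\log V\ge\Lambda+w\log(1-2\eta)\ge(1-\delta/3)\Lambda.$$
Also,
$$\log\binom N{\le\eta w}\le\eta w\log\frac{eN}{\eta w}\le\eta\left(1+\log\frac e\eta\right)\Lambda\le\delta\Lambda/3.$$
Together with the hypothesis on $R$, these give
\begin{equation}\label{eq:small}
R\binom N{\le\eta w}\le V/2.
\end{equation}

Let $X_1,\dots,X_r$ be independent uniformly random $N'$-subsets of $X$. For nonempty $I\subset[r]$, let $\D_I$ consist of the subsets of $\bigcap_{i\in I}X_i$ of size at most $w$. Thus $|\D_{\{i\}}|=V$ for each $i$. Set
$$T=\sum_{|I|\ge2}(|\G_I|+1)|\D_I|.$$
A given $j$-subset of $X$ lies in $X_i$ with probability $p_j=\binom{N'}j/\binom Nj\le(1-\eta)^j$, so
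$$\E T=\sum_{j\le w}\binom Nj\sum_{|I|\ge2}(|\G_I|+1)p_j^{|I|}.$$
By \eqref{eq:small}, the terms with $j\le\eta w$ contribute at most $V/2$. If $j>\eta w\ge\eta K\log(rM)$, then $p_j\le1/(8r^2M^2)$. Since $|\G_I|\le M^{|I|}$, the inner sum is then at most
$$2\sum_{s\ge2}(rMp_j)^s\le4(rMp_j)^2\le p_j/2.$$
So these terms also contribute at most $V/2$, and we may fix $X_1,\dots,X_r$ with $T\le V$.

Now define
$$\F=\{S\}\cup\big\{A\cup(X\setminus D):\ \emptyset\ne I\subset[r],\ A\in\G_I\cup\{S\},\ D\in\D_I\big\}.$$
The union of the sets given by $(I,A,D)$ and $(I',A',D')$ is given by $(I\cup I',A\cup A',D\cap D')$, which is an allowed triple because each $\G_i$ is union-closed. Taking the union with $S$ replaces $A$ by $S$. Hence $\F$ is union-closed, and (i) is clear.

The number of sets $D$ lying in exactly one of the families $\D_{\{i\}}$ is at least
$$rV-2\sum_{|I|=2}|\D_I|\ge rV-T\ge(r-1)V.$$
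Each gives at least $M$ members of $\F$, so $|\F|\ge(r-1)MV$. The number of members containing a given $x\in S$ is at most
$$1+V\sum_{i=1}^r\big(M\gamma_x(\G_i)+1\big)+T\le MV\sum_{i=1}^r\gamma_x(\G_i)+(r+2)V.$$
This proves (ii). Finally, $|\F|\le1+r(M+1)V+T\le2rMV$, and $V\le2\binom Nw$ because $w\le N/3$. This proves (iii).
\end{proof}

We turn to the lower bounds. Reimer \cite{reimer} proved that the members of a union-closed family $\G$ have average size at least $\frac12\log|\G|$. We need a version with an error term. Say that $x$ is \emph{stuck} in a member $A$ of $\G$ if $x\in A$ and $A\setminus\{x\}\notin\G$, and let $\sigma(A)$ be the number of points stuck in $A$. From now on,
$$c=\tfrac12\log3=0.7924\ldots.$$
As in Reimer's proof, we attach disjoint parts of the cube to the members of $\G$, but we do so without compressions.

\begin{lemma}\label{lem:reimer}
If $A$ is a uniformly random member of a nonempty union-closed family $\G$, then
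$$\log|\G|\le\E\big(2|A|-c\,\sigma(A)\big).$$
\end{lemma}

\begin{proof}
For $A,B\in\G$, write $A\prec B$ if $A\subsetneq B$ and no member of $\G$ lies strictly between them. Let $W$ be a uniformly random subset of the ground-set. Let $E_A$ be the event that $W$ contains $A$ but contains no $B$ with $A\prec B$.

These events are disjoint. Indeed, if $W$ contains members $A$ and $A'$ with $A'\not\subset A$, then it contains the member $A\cup A'\supsetneq A$, and hence some $B$ with $A\prec B$. By the AM--GM inequality, $\log|\G|$ is therefore at most the average of $-\log\Prob(E_A)$ over $A\in\G$.

Harris's inequality \cite{harris} says that decreasing events are positively correlated under a product measure. Applying it after conditioning on $A\subset W$, we get
$$-\log\Prob(E_A)\le|A|+\sum_{B:\,A\prec B}\tau(|B\setminus A|),\qquad\text{where }\tau(j)=-\log(1-2^{-j}).$$
We sum over $A$, and group the pairs $A\prec B$ according to $B$. If $A$ and $A'$ are distinct and $A,A'\prec B$, then $A\cup A'=B$. So, for fixed $B$, the sets $B\setminus A$ with $A\prec B$ are disjoint. Exactly $|B|-\sigma(B)$ of them are singletons, so there are at most $\sigma(B)/2$ others. Hence
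$$\sum_{A:\,A\prec B}\tau(|B\setminus A|)\le|B|-\sigma(B)+\frac{\sigma(B)}2\log\frac43=|B|-c\,\sigma(B),$$
and the lemma follows.
\end{proof}

For $0<\epsilon\le1$, call a nonempty member $S$ of a union-closed family $\F$ \emph{$\epsilon$-rare} if $\gamma_x\le\epsilon$ for all $x\in S$. Given such an $S$, let $A$ be uniform in $\F$ and put $Y=A\setminus S$. Conditional on $Y$, the set $A\cap S$ is uniform in the \emph{fibre}
$$\F_Y=\{B\subset S:\ B\cup Y\in\F\},$$
which is union-closed and contains $S$. Thus $\E(1/|\F_Y|)=\Prob(S\subset A)\le\epsilon$, and Jensen's inequality gives
\begin{equation}\label{eq:L}
L:=\E\log|\F_Y|\ge\log(1/\epsilon).
\end{equation}

The next lemma is the key to the threshold. Its first inequality says that few points are stuck when $\epsilon$ is nearly optimal. Its second says that in this case $\F$ is large.

\begin{lemma}\label{lem:stable}
Suppose that a union-closed family $\F$ has an $\epsilon$-rare member $S$ of size $k$. Then there is a $y\in[0,1]$ such that
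$$(2-cy)\,\epsilon k\ge\log(1/\epsilon)$$
and, for every positive integer $s$,
$$\log|\F|\ge k\big((1-y\epsilon)^s-(1-\epsilon)^s\big).$$
\end{lemma}

\begin{proof}
Take $S=[k]$. Let $g_x$ be the probability that $x$ is stuck in a uniform member of $\F$, and let $v_x=\gamma_x-g_x\in[0,\epsilon]$. Define $y$ by $\sum_{x\in S}v_x=(1-y)\epsilon k$.

A point of $S$ is stuck in $A$ with respect to $\F$ exactly when it is stuck in $A\cap S$ with respect to the fibre. So, applying Lemma \ref{lem:reimer} to each fibre and averaging, we obtain
$$L\le\sum_{x\in S}(2\gamma_x-cg_x)=\sum_{x\in S}\big((2-c)\gamma_x+cv_x\big)\le(2-cy)\epsilon k.$$
With \eqref{eq:L}, this is the first inequality.

For the second, we bound the entropy of a union of random members, as in \cite{gilmer}. As in \cite{sawin}, the members will be correlated; here we correlate them by one sweep of Glauber dynamics with shared coins. Let $A_1^0,\dots,A_s^0$ be uniform members of $\F$ and let $\omega_1,\dots,\omega_k$ be fair bits, all independent. For $x=1,\dots,k$ in turn, define $A_j^x$ as follows. If both $A_j^{x-1}\setminus\{x\}$ and $A_j^{x-1}\cup\{x\}$ belong to $\F$, then $A_j^x$ is the first of these when $\omega_x=0$ and the second when $\omega_x=1$. Otherwise $A_j^x=A_j^{x-1}$. Each step preserves the uniform distribution on $\F$, and only step $x$ affects the point $x$. Let $U=\bigcup_jA_j^k$, which is a member of $\F$.

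Write $Z_x=(A_1^0,\dots,A_s^0,\omega_1,\dots,\omega_{x-1})$. As $Z_x$ determines $U\cap[x-1]$, the chain rule gives
$$\log|\F|\ge H(U\cap S)\ge\sum_{x\in S}H(1_{x\in U}\mid Z_x).$$
Let $E_x$ be the event that $x$ is stuck in none of the sets $A_j^{x-1}$ but belongs to at least one of them. This event is determined by $Z_x$, and when it occurs we have $1_{x\in U}=\omega_x$. Hence $H(1_{x\in U}\mid Z_x)\ge\Prob(E_x)$.

Given $\omega_1,\dots,\omega_{x-1}$, the sets $A_j^{x-1}$ are independent and identically distributed. By Jensen's inequality, $x$ is therefore stuck in none of them with probability at least $(1-g_x)^s$. Also, $x$ belongs to none of them exactly when it belongs to none of the $A_j^0$, and this has probability $(1-\gamma_x)^s$. Thus
$$\Prob(E_x)\ge(1-\gamma_x+v_x)^s-(1-\gamma_x)^s\ge(1-\epsilon+v_x)^s-(1-\epsilon)^s,$$
where the second step uses convexity and $\gamma_x\le\epsilon$. We now sum over $x$ and apply convexity once more.
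\end{proof}

So far we have not needed $S$ to be smallest. That assumption enters through a simple count.

\begin{lemma}\label{lem:count}
Suppose that a smallest member $S$ of a union-closed family $\F\subset\mathcal P([n])$ is $\epsilon$-rare and has size $k$. Then $n\ge(2-\epsilon)k$, and
$$|\F|\le2\binom k{\le2\epsilon k}\binom{n-k}{\le n-2k+2\epsilon k}.$$
In particular, if $k\to\infty$, $\epsilon\to0$ and $n/k\to2+z$ with $z\le1$, then $z\ge0$ and $\log|\F|\le(\psi(z)+o(1))k$.
\end{lemma}

\begin{proof}
Since $|A|\ge k$, each $A\in\F$ omits at most $n-2k+|A\cap S|$ points of $[n]\setminus S$. The average of $|A\cap S|$ is at most $\epsilon k$, which gives the first claim. At least half the members have $|A\cap S|\le2\epsilon k$, which gives the second. The last claim follows from the entropy bound for binomial sums, since $\psi(z)=(1+z)h\big(z/(1+z)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
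By Lemma \ref{lem:stable}, an $\epsilon$-rare $k$-set satisfies $2\epsilon k\ge\log(1/\epsilon)$. This recovers the bound of W\'ojcik and Balla in the form
\begin{equation}\label{eq:wb}
f(k,n)\ge(1-o(1))\frac{\log k}{2k}\qquad\text{for all }n.
\end{equation}

Suppose first that $n\ge(2+\zeta-o(1))k$. By leaving points unused, we may assume that $n=(2+\zeta+o(1))k$. Put $N=n-k$ and $w=n-2k-1$. Then
$$\frac wN\to\frac\zeta{1+\zeta}<\frac13\qquad\text{and}\qquad\log\binom Nw=(\psi(\zeta)+o(1))k=(1+o(1))k.$$
Fix $0<\delta<1/2$, and let $t=\lceil\log k\rceil$ and $r=\lfloor(1-2\delta)k/t\rfloor$. Choose disjoint $t$-subsets $B_1,\dots,B_r$ of $S=[k]$, and let $\G_i=\mathcal P(B_i)$. Then $M=2^t\ge k$ and $\log R\le r+rt+1=(1-2\delta+o(1))k$, so Lemma \ref{lem:build} applies for large $k$.

In the resulting family, every member other than $S$ has at least $N-w=k+1$ points. There are at most $2^{(1+o(1))k}$ members, and each point of $S$ has frequency at most
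$$\frac1{2(r-1)}+\frac4k=\frac{1+o(1)}{1-2\delta}\cdot\frac{\log k}{2k}.$$
Letting $\delta$ tend to zero sufficiently slowly gives the required families.

Conversely, suppose that $\F\subset\mathcal P([n])$ has a smallest set of size $k$ that is $\epsilon$-rare, where $\epsilon=(1+o(1))\frac{\log k}{2k}$. The first inequality of Lemma \ref{lem:stable} forces $y=o(1)$. The second, with $s=\lceil a/\epsilon\rceil$ for a fixed $a>0$, gives $\log|\F|\ge(1-e^{-a}-o(1))k$. As $a$ is arbitrary, we have $\log|\F|\ge(1-o(1))k$.

If $n/k\to2+z$ along a subsequence, with $z<\zeta$, then this contradicts Lemma \ref{lem:count}, because $\psi(z)<1$ for $0\le z<\zeta$. Hence $n\ge(2+\zeta-o(1))k$.
\end{proof}

\section{Proofs of the other results}

Lemma \ref{lem:stable} says nothing about $|\F|$ when $\epsilon$ is much larger than $(\log k)/k$, so we need a bound that does not involve $k$. We use the inequality
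\begin{equation}\label{eq:golden}
h(pq)\ge\lambda\big(p\,h(q)+q\,h(p)\big)\quad\text{for all }p,q\in[0,1],\qquad\text{where }\lambda=\frac{1+\sqrt5}4.
\end{equation}
This is due to Chase and Lovett \cite[Corollary 3.2]{cl}, and rests on a one-variable inequality proved in \cite{ahs}.

We would like to say that the union of about $1/\epsilon$ independent members retains a constant proportion of their total entropy on $S$. For general random sets with small frequencies this is false. The remedy is to condition first on a union of three members of one fibre, which costs little entropy because fibres are union-closed.

\begin{lemma}\label{lem:many}
If a union-closed family $\F$ has an $\epsilon$-rare member, where $\epsilon\le1/2$, then
$$\log|\F|\ge0.177\cdot\frac1\epsilon\log\frac1\epsilon.$$
\end{lemma}

\begin{proof}
Let the member be $S=[k]$, and let $A$, $Y$ and $L$ be as in \eqref{eq:L}. Put $B=A\cap S$. Choose $B'$ and $B''$ so that, given $Y$, the sets $B,B',B''$ are independent and uniform in $\F_Y$. Let $C=B\cup B'\cup B''$ and $Z=(Y,C)$. Since $C\in\F_Y$, we have $H(C\mid Y)\le L$. By symmetry and subadditivity,
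$$3H(B\mid Z)\ge H(B,B',B''\mid Z)=3L-H(C\mid Y)\ge2L.$$
For $x\in S$, define the random variable $q_x=\Prob(x\notin B\mid Z,\,B\cap[x-1])$. By the chain rule,
\begin{equation}\label{eq:chain}
\sum_{x\in S}\E h(q_x)=H(B\mid Z)\ge\tfrac23\log(1/\epsilon).
\end{equation}
Let $\rho_x=\lambda q_x$ if $x\in C$, and $\rho_x=1$ otherwise. Put $p=(3-2\lambda)\epsilon<1$. Since $\Prob(x\in C)\le3\epsilon$, we have
\begin{equation}\label{eq:rho}
\E\rho_x=1-\Prob(x\in C)+\lambda\big(\Prob(x\in C)-\gamma_x\big)\ge1-p.
\end{equation}

Now take $s$ independent copies of all these variables, indicated by superscripts. We claim that
$$h\Big(\prod_{j=1}^sq_x^{(j)}\Big)\ge\sum_{j=1}^sh\big(q_x^{(j)}\big)\prod_{i\ne j}\rho_x^{(i)}.$$
Indeed, an index $j$ with $x\notin C^{(j)}$ has $q_x^{(j)}=\rho_x^{(j)}=1$, and may be deleted from both sides. For the remaining indices the claim follows from \eqref{eq:golden} by induction on their number, using $\lambda\le1$.

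The set $\bigcup_jB^{(j)}$ is the intersection of $S$ with a member of $\F$, so its entropy is at most $\log|\F|$. We expand this entropy by the chain rule, and in the term for $x$ we condition further on all the $Z^{(j)}$ and all the $B^{(j)}\cap[x-1]$. Using the claim, independence, \eqref{eq:chain} and \eqref{eq:rho}, we obtain
$$\log|\F|\ge\sum_{x\in S}\E h\Big(\prod_jq_x^{(j)}\Big)\ge s(1-p)^{s-1}\cdot\tfrac23\log(1/\epsilon).$$
Take $s=\lfloor1/p\rfloor$. The function $u(1-u)^{s-1}$ is increasing on $[0,1/s]$, and $1/(s+1)<p\le1/s$. Hence $sp(1-p)^{s-1}\ge(s/(s+1))^s\ge1/e$. It remains to note that $2/\big(3e(3-2\lambda)\big)>0.177$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
By \eqref{eq:L} we have $2^{-k}\le f(k,n)\le1$, so we may assume that $k$ is large. Put
$$a=\max(0,-d/k),\qquad u=\min\big(k,\max(d,\sqrt k)\big),\qquad Q=u\log(2k/u).$$
Since $Q$ is a concave function of $u\in[\sqrt k,k]$, we have $Q\ge\frac12\sqrt k\log k$. Also $Q\le2k$. All the assertions follow once we show that
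\begin{equation}\label{eq:range}
\max\left(a,\ \Omega\Big(\frac{\log k}Q\Big)\right)\le f(k,n)\le(1+o(1))a+O\Big(\frac{\log k}Q\Big).
\end{equation}

We start with the lower bound. Write $\epsilon=f(k,n)$. Lemma \ref{lem:count} gives $\epsilon\ge a$. The bound $\epsilon=\Omega((\log k)/Q)$ follows from \eqref{eq:wb} if $d\ge k$, and is immediate if $\epsilon>k^{-1/2}$. In the remaining case we have $\epsilon k\le u$, $d\le u$ and $n\le3k$, so Lemma \ref{lem:count} gives
$$|\F|\le2\binom{2k}{\le2u}\binom{3k}{\le3u}\le2(ek/u)^{5u}=2^{O(Q)}$$
for an extremal family $\F$. On the other hand, Lemma \ref{lem:many} gives $\log|\F|\ge(\log k)/(12\epsilon)$. Comparing the two proves the lower bound.

For the upper bound, let $N=n-k$. If $N<k^{3/4}$ then $a=1-o(1)$, and there is nothing to prove. So assume that $N\ge k^{3/4}$. Then $N/u\ge(k/u)^{1/2}\ge1$: this is clear if $u=\sqrt k$, while otherwise $N\ge k$. Taking $w=\lfloor u/3\rfloor$, we have $w\le N/3$ and
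$$\log\binom Nw\ge w\log\big(3(k/u)^{1/2}\big)\ge Q/8.$$
Let $t=\lceil\log k\rceil$ and $r=\lfloor Q/(20t)\rfloor$. Let $\ell=0$ if $d\ge\sqrt k$, and $\ell=ak+w+t+1$ otherwise. Note that $rt\le k$, and that $\ell\le k$ because $ak\le k-k^{3/4}$.

Identify $S$ with $\mathbb Z_k$. Choose disjoint $t$-sets $B_1,\dots,B_r\subset S$, and let $C_i=\{(i-1)\ell+1,\dots,i\ell\}$ modulo $k$. Define
$$\G_i=\{(C_i\setminus B_i)\cup B:\ B\subset B_i\}.$$
Each point lies in at most $r\ell/k+1$ of the $C_i$, so $\sum_i\gamma_x(\G_i)\le r\ell/k+2$. Also $M=2^t\ge k$ and $\log R\le r+rt+1\le Q/16$. Thus Lemma \ref{lem:build} applies with $\delta=1/2$, and gives a family in which the points of $S$ have frequency at most
$$\ell/k+O(1/r)=a+O\big((\log k)/Q\big).$$
If $d\ge\sqrt k$, then every other member has at least $N-w=k+d-w>k$ points. If $d<\sqrt k$, then every other member has at least $N-w+\ell-t\ge k+1$ points. So $S$ is the unique smallest set, and \eqref{eq:range} is proved.
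\end{proof}

To reduce the number of members, we choose the families $\G_i$ so that they obscure one another when unions are taken. It costs nothing to build them from an arbitrary union-closed family.

\begin{lemma}\label{lem:e}
Suppose that there is a union-closed family $\HH$, with at least two members, in which every point has frequency at most $\gamma\le1$. Then, as the integer $b$ tends to infinity,
$$\limsup_{\epsilon\to0}\frac{\log m(\epsilon)}{\frac1\epsilon\log\frac1\epsilon}\le\frac1e\left(1+\frac{\gamma-1/2}b+O(b^{-2})\right).$$
\end{lemma}

\begin{proof}
Fix $b\ge2$ and $0<\delta<1/2$, and put $q=b^3$. Let $r$ be a large multiple of $q$, and split $[r]$ into groups of size $q$. A \emph{type} is a pair $(j,J)$, where $j\in[r]$ and $J$ is a $b$-subset of the group of $j$ with $j\notin J$. For each type take $\ell$ copies of the ground-set of $\HH$, which we call \emph{blocks}. Let $S$ be the disjoint union of all the blocks.

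Let $\G_i$ consist of all subsets of $S$ whose intersection with each block of type $(j,J)$ is a member of the corresponding copy of $\HH$ if $i=j$, is the whole block if $i\in J$, and is empty otherwise. Then $\G_i$ is union-closed, and
$$\sum_i\gamma_x(\G_i)\le b+\gamma\qquad\text{for all }x\in S.$$
Each $\G_i$ has $M=|\HH|^t$ members, where $t=\ell\binom{q-1}b$. We take $\ell$ least such that $M\ge r\log r$. Then $\log M=(1+o(1))\log r$ and $|S|=O(r\log r)$, as $r\to\infty$.

The members of $\G_I$ all agree on a block of type $(j,J)$ unless $j\in I$ and $J\cap I=\emptyset$, and in that case they have $|\HH|$ possible intersections with it. If $I$ has $s\ge1$ elements in a given group, then the number of such blocks arising from that group is
$$\ell s\binom{q-s}b\le ts\left(\frac{q-s}{q-1}\right)^b\le\beta qt,\qquad\text{where }\beta=\left(\frac q{q-1}\right)^b\frac{b^b}{(b+1)^{b+1}}.$$
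Hence $|\G_I|\le M^{\beta r}$ for all $I$, and so $\log R\le(\beta+o(1))r\log r$.

Take $N=r^2$ and $w=\lceil\beta r/(1-2\delta)\rceil$. Then $\log\binom Nw=(1+o(1))w\log r$, so Lemma \ref{lem:build} applies. Since $N-w>|S|$, the set $S$ is the unique smallest set of the resulting family $\F$. Its points have frequency at most $(b+\gamma+o(1))/r$, and
$$\log|\F|\le\left(\frac\beta{1-2\delta}+o(1)\right)r\log r.$$
To make $S$ $\epsilon$-rare we may take $r=(b+\gamma+o(1))/\epsilon$. As $\delta$ was arbitrary, the upper limit in the lemma is at most $(b+\gamma)\beta$. Finally, $\beta=\frac1{eb}\big(1-\frac1{2b}+O(b^{-2})\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
The lower bound on $m(\epsilon)$ is Lemma \ref{lem:many}. The upper bound follows from Lemma \ref{lem:e} with $\HH=\{\emptyset,\{1\}\}$, on letting $b\to\infty$. For the upper bound on $n(\epsilon)$, apply Theorem \ref{thm:main} with a suitable $k=(\frac12+o(1))\frac1\epsilon\log\frac1\epsilon$, noting that $(2+\zeta)/2<1.147$.

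Suppose that the lower bound on $n(\epsilon)$ fails along a sequence $\epsilon\to0$. Take corresponding families $\F\subset\mathcal P([n])$, with smallest sets of size $k$, and let $y$ be as in Lemma \ref{lem:stable}. The first inequality of that lemma shows that $k\to\infty$ and $n/k\le1.12(2-cy)$. Passing to a subsequence, we may assume that $n/k\to2+z$ and $y\to y_0\in[0,1]$, where
$$z\le0.24-0.887y_0.$$
The second inequality with $s=\lceil3/\epsilon\rceil$, together with Lemma \ref{lem:count}, gives $z\ge0$ and
$$e^{-3y_0}-e^{-3}\le\psi(z).$$
However, the concave function $\psi$ lies below its tangent at $3/17$, so
$$\psi(z)\le z\log\tfrac{20}3+\log\tfrac{20}{17}\le2.74z+0.235\le0.893-2.43y_0.$$
The convex function $e^{-3y}$ lies above its tangent at $0.07$, so
$$e^{-3y_0}-e^{-3}\ge e^{-0.21}(1.21-3y_0)-e^{-3}\ge0.93-2.44y_0.$$
As $y_0\le1$, this is a contradiction.
\end{proof}

\section{An open problem}

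Theorem \ref{thm:eps} leaves a gap of under three per cent for $n(\epsilon)$, and a factor of just over two for $\log m(\epsilon)$. The second gap seems the more interesting.

\begin{question}\label{q}
Is it true that $\log m(\epsilon)=\left(\frac1e+o(1)\right)\frac1\epsilon\log\frac1\epsilon$ as $\epsilon\to0$?
\end{question}

A positive answer would prove the Union-Closed Conjecture. Indeed, a counterexample $\HH$ to the conjecture satisfies the hypothesis of Lemma \ref{lem:e} with some $\gamma<1/2$, and the bound in that lemma is then strictly less than $1/e$ for large $b$. We do not know whether, conversely, the Union-Closed Conjecture implies a positive answer to Question \ref{q}.

\end{document}
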